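# A short proof of the de Médicis–Stanton expansions

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Médicis and Stanton expanded the linearization coefficients of orthogonal polynomials as sums over weighted lattice paths. We prove their main theorem by sorting the paths according to the last edge. One identity among the edge weights replaces the pavings and the sign-reversing involution of the original proof.

## 1. Introduction

Let $p_n(x)$ be orthogonal polynomials with $p_{-1}=0$, $p_0=1$, and

$$
xp_n=\alpha_{n+1}p_{n+1}+\beta_np_n+\gamma_{n-1}p_{n-1}. \tag{1.1}
$$

Let $p_n'(x)$ be a second such family, with coefficients $\alpha_n',\beta_n',\gamma_n'$. Define $a_{mn}^k$ and $b_{mk}^n$ by

$$
p_mp_n=\sum_k a_{mn}^kp_k,\qquad p_mp_k'=\sum_n b_{mk}^np_n .
$$

De Médicis and Stanton [2] found path expansions for these coefficients, Theorems 1 and 2 below, which make positivity results of Askey [1] and Szwarc [3] visible term by term. Their proof of Theorem 2, the main result, has three stages. It quotes Viennot's model [4] of paths and pavings, merges each paving into its path, and then changes the weights by an involution on a multiset of paths. We know of no other earlier proof. Here Theorem 2 is derived directly from (1.1).

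The mechanism already appears for $k=2$, where the expansion reads

$$
\begin{aligned}
\alpha_1'\alpha_2'\,b_{n2}^n={}&(\beta_n-\beta_0')(\beta_n-\beta_1')+\gamma_n(\alpha_{n+1}-\alpha_1')+\alpha_n(\gamma_{n-1}-\alpha_1')\\
&+\alpha_1'(\gamma_n+\alpha_n-\gamma_0').
\end{aligned} \tag{1.2}
$$

The second and third terms belong to a peak and a valley, which lose $\alpha_1'\gamma_n$ and $\alpha_1'\alpha_n$. The fourth belongs to a long horizontal edge, which gives both amounts back. The same exchange takes place at the end of an arbitrary path, so the path sums obey the same recurrence as the coefficients.

Recurrences of this kind are the tool of [1] and [3], where they are used to obtain inequalities. It is also remarked in [2], without details, that Theorem 1 can be checked against Askey's recurrence, and our proof of Theorem 1 simply carries this out. Our contribution is the identity (2.5), which makes that approach work for Theorem 2. The two proofs are independent of each other. We also correct one detail in the statement of each theorem.

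## 2. The theorems

We begin with notation. Set $\alpha_0=\alpha_0'=0$, and omit from every recurrence any term with a negative index. Let $L$ be the linear functional for which the $p_n$ are orthogonal, with $L(1)=1$. By (1.1),
$\alpha_{n+1}L(p_{n+1}^2)=L(xp_np_{n+1})=\gamma_nL(p_n^2)$, so

$$
L(p_n^2)=\frac{\gamma_0\cdots\gamma_{n-1}}{\alpha_1\cdots\alpha_n}. \tag{2.1}
$$

Since $a_{mn}^k=L(p_mp_np_k)/L(p_k^2)$ and $b_{mk}^n=L(p_mp_np_k')/L(p_n^2)$, it is enough to expand the two numerators.

A *Motzkin path* is made of edges $U=(1,1)$, $H=(1,0)$, $D=(1,-1)$, and never goes below the $x$-axis. The weight of a path is the product of the weights of its edges. All paths start at a fixed point $(0,m)$, and $QU$ denotes the path $Q$ followed by the edge $U$, and so on.

Consider first the monic case, $\alpha_{n+1}=1$, $\beta_n=b_n$, $\gamma_n=\lambda_{n+1}$, and put $\lambda_0=0$. An edge starting at $(i,j)$ has weight

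$$
w=\begin{cases}
1&\text{for } U,\\
b_j-b_i&\text{for } H,\\
\lambda_j-\lambda_{i+1}&\text{for } D \text{ followed by } U,\\
\lambda_j&\text{for any other } D.
\end{cases} \tag{2.2}
$$

In this case only, we also permit *dips*, that is, pairs $DU$ which start on the $x$-axis.

**Theorem 1** (de Médicis–Stanton). *In the monic case,*

$$
L(p_mp_np_k)=\lambda_1\cdots\lambda_n\sum_P w(P),
$$

*summed over Motzkin paths $P$ from $(0,m)$ to $(k,n)$, with dips permitted.*

A dip can occur only if $k\ge m+n+2$, when the left side is zero. For all smaller $k$ this is exactly the statement in [2]. Dips are not mentioned there, but they are needed. For $m=n=0$ and $k=2$, the paths $HH$, $UD$, $DU$ have weights $0$, $\lambda_1$, $-\lambda_1$, and $L(p_2)=0$.

*Proof.* Put $\tilde p_n=p_n/(\lambda_1\cdots\lambda_n)$ and $g(k,n)=L(p_m\tilde p_np_k)$. Then $g(0,n)=\delta_{mn}$. From $p_{k+1}=(x-b_k)p_k-\lambda_kp_{k-1}$ and $x\tilde p_n=\lambda_{n+1}\tilde p_{n+1}+b_n\tilde p_n+\tilde p_{n-1}$ we get

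$$
g(k+1,n)=(b_n-b_k)g(k,n)+\lambda_{n+1}g(k,n+1)+g(k,n-1)-\lambda_kg(k-1,n). \tag{2.3}
$$

Let $f(k,n)$ be the path sum, so $f(0,n)=\delta_{mn}$. Among the paths to $(k+1,n)$, those ending in $H$ contribute $(b_n-b_k)f(k,n)$, and those ending in $D$ contribute $\lambda_{n+1}f(k,n+1)$. Appending $U$ to a path preserves its weight unless the path has the form $QD$, in which case the weight drops by $\lambda_kw(Q)$. So the paths ending in $U$ contribute $f(k,n-1)-\lambda_kf(k-1,n)$. For $n=0$ these paths end in a dip, and only the second term is present. Thus $f$ satisfies (2.3), and $f=g$ by induction on $k$. ∎

Askey's theorem follows as in [2].

**Corollary 1.** *If $b_0\le b_1\le\cdots$ and $0<\lambda_1\le\lambda_2\le\cdots$, then $a_{mn}^k\ge0$.*

*Proof.* As $L(p_mp_np_k)$ is symmetric, take $k\le n$. A vertex $(i,j)$ of a path to $(k,n)$ has $n-j\le k-i$, and hence $j\ge i$. An edge $D$ from $(i,j)$ ends at $(i+1,j-1)$, so for it $j\ge i+2$. Every weight (2.2) that occurs is therefore non-negative. ∎

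We now return to two arbitrary families. A *generalized Motzkin path* may also use the long edge $E=(2,0)$, which is written $HH$ in [2]. It never goes below the $x$-axis. An edge starting at $(i,j)$ has weight

$$
v=\begin{cases}
\beta_j-\beta_i'&\text{for } H,\\
\gamma_j-\alpha_i'&\text{for } U \text{ preceded by } D,\\
\gamma_j&\text{for any other } U,\\
\alpha_j-\alpha_i'&\text{for } D \text{ preceded by } U,\\
\alpha_j&\text{for any other } D,\\
\alpha_{i+1}'(\alpha_j+\gamma_j-\alpha_i'-\gamma_i')&\text{for } E \text{ preceded by } U \text{ or } D,\\
\alpha_{i+1}'(\alpha_j+\gamma_j-\gamma_i')&\text{for any other } E.
\end{cases} \tag{2.4}
$$

**Theorem 2** (de Médicis–Stanton). *For all $m,n,k\ge0$,*

$$
L(p_mp_np_k')=\frac{\gamma_0\cdots\gamma_{m-1}}{\alpha_1\cdots\alpha_m\,\alpha_1'\cdots\alpha_k'}\sum_P v(P),
$$

*summed over generalized Motzkin paths $P$ from $(0,m)$ to $(k,n)$.*

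For $k=2$ and $m=n\ge1$, the paths $HH$, $UD$, $DU$, $E$ give the four terms of (1.2). The arXiv version of [2] has $\gamma_0\cdots\gamma_{k-1}$ in the numerator. This is a misprint, as the case $k=0$, $m=n$ and (2.1) show.

*Proof.* For any path $Q$ ending at $(i,j)$,

$$
v(QE)=\alpha_{i+1}'\bigl(v(QU)+v(QD)-\gamma_i'\,v(Q)\bigr), \tag{2.5}
$$

where $v(QD)$ means $0$ if $j=0$. Indeed, by (2.4) the weights of the appended $U$ and $D$ add up to $\alpha_j+\gamma_j-\alpha_i'$ if $Q$ ends in $U$ or $D$, and to $\alpha_j+\gamma_j$ otherwise. This remains true for $j=0$, because then $\alpha_0=0$ and $Q$ cannot end in $U$.

Let $f(k,n)$ be the path sum in the theorem. Sort the paths to $(k+1,n)$ by their last edge. With $Q$ running over the paths to $(k-1,n)$, of which there are none if $k=0$, the four classes have total weights

$$
\begin{aligned}
H:&\quad(\beta_n-\beta_k')f(k,n),\\
U:&\quad\gamma_{n-1}f(k,n-1)-\alpha_k'\textstyle\sum_Qv(QD),\\
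D:&\quad\alpha_{n+1}f(k,n+1)-\alpha_k'\textstyle\sum_Qv(QU),\\
E:&\quad\alpha_k'\textstyle\sum_Q\bigl(v(QU)+v(QD)\bigr)-\alpha_k'\gamma_{k-1}'f(k-1,n).
\end{aligned}
$$

The first three lines are read from (2.4), and the fourth is (2.5). When we add them, the sums over $Q$ cancel:

$$
\begin{aligned}
f(k+1,n)={}&\alpha_{n+1}f(k,n+1)+(\beta_n-\beta_k')f(k,n)+\gamma_{n-1}f(k,n-1)\\
&-\alpha_k'\gamma_{k-1}'f(k-1,n).
\end{aligned} \tag{2.6}
$$

On the other hand, the polynomials $q_k=\alpha_1'\cdots\alpha_k'\,p_k'$ satisfy

$$
q_{k+1}=(x-\beta_k')q_k-\alpha_k'\gamma_{k-1}'q_{k-1}.
$$

Multiply this by $p_mp_n$, expand $xp_n$ by (1.1), and apply $L$. We find that $L(p_mp_nq_k)/L(p_m^2)$ also satisfies (2.6). For $k=0$ it equals $\delta_{mn}=f(0,n)$, so by induction it equals $f(k,n)$ for all $k$. Substituting (2.1) for $L(p_m^2)$ gives the theorem. ∎

The generalizations of Szwarc's theorems [3] given in [2] now follow by the argument used there.

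**Corollary 2.** *Suppose that $\alpha_{i+1},\alpha_{i+1}',\gamma_i,\gamma_i'>0$ for all $i\ge0$, and that*

$$
\beta_j\ge\beta_i',\qquad \alpha_j\ge\alpha_i',\qquad \gamma_j\ge\alpha_i',\qquad \alpha_j+\gamma_j\ge\alpha_i'+\gamma_i' \tag{2.7}
$$

*whenever $j\ge i$. Then $b_{mk}^n\ge0$ for $k\le\max\{m,n\}$.*

*Proof.* Since $L(p_mp_np_k')$ is symmetric in $m$ and $n$, take $k\le n$. As in Corollary 1, all vertices $(i,j)$ have $j\ge i$. By (2.7), every weight (2.4) that occurs is non-negative. ∎

**Corollary 3.** *Suppose that all $\beta_j$ and $\beta_i'$ vanish, $m$ is even, and $k\le n$. Then Corollary 2 holds with (2.7) assumed only for those $j\ge i$ with $j-i$ even.*

*Proof.* A path containing $H$ has weight zero. The edges $U$, $D$, $E$ preserve the parity of $j-i$, which is even at $(0,m)$. ∎
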